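\documentclass{article}

\usepackage[text={5.7in, 7.9in},centering]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,cite}
\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Dimh{Dim_{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[stat]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A second moment proof of the multifractality of tall peaks\\ for stochastic heat equations with fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
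\maketitle

\begin{abstract}
We give a short proof of Kim's theorems on the height and the macroscopic Hausdorff dimension of the tall peaks of (i) the linear stochastic heat equation and (ii) the parabolic Anderson model, with fractional Laplacian and Riesz-correlated noise on $\R^d$. The hardest part, the lower bound for (ii), is obtained by applying Chebyshev's inequality to the spatial average of a single high power of the solution. The variance of that average is read off from the Feynman--Kac formula for moments. No localization, coupling, Malliavin calculus or lower bound on tail probabilities is needed.\\

\noindent{\it Keywords:} Parabolic Anderson model, fractional Laplacian, macroscopic Hausdorff dimension, second moment method.\\

\noindent{\it AMS subject classification:} Primary 60H15; Secondary 35R60, 60K37.
\end{abstract}

\section{Introduction and main results}

Khoshnevisan, Kim and Xiao \cite{KKX} showed that the tall peaks of the stochastic heat equation with space-time white noise are multifractal at large scales: their macroscopic Hausdorff dimension $\Dimh$ varies with the height at which they are cut. This holds for additive noise as well as for multiplicative noise. Kim \cite{Kim} carried the result over to the equations
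\begin{align}
\partial_t Z_t(x)&=-(-\Delta)^{\alpha/2}Z_t(x)+\dot F_t(x), & Z_0&\equiv0,\label{eq:linear}\\
\partial_t u_t(x)&=-(-\Delta)^{\alpha/2}u_t(x)+u_t(x)\dot F_t(x), & u_0&\equiv1,\label{eq:pam}
\end{align}
for $t>0$ and $x\in\R^d$. The noise is centered Gaussian, with
\[
\Cov(\dot F_t(x),\dot F_s(y))=\delta(t-s)f(x-y),\qquad f(z):=c_{\beta,d}|z|^{-\beta},\qquad
c_{\beta,d}:=\frac{2^\beta\pi^{d/2}\Gamma(\beta/2)}{\Gamma((d-\beta)/2)},
\]
and the standing assumptions are $0<\alpha\le2$ and $0<\beta<\alpha\wedge d$.

Our purpose is to give a simpler proof of the two main theorems of \cite{Kim}, which we now state. Write $\log_+r:=\log(r\vee\e)$. For each $t$, both solutions are taken in their versions that are continuous in $x$.

\begin{theorem}\label{th:linear}
Let $\bm c_z:=\Var Z_1(0)$ and
\[
\cP_{Z_t}(\gamma):=\Big\{x\in\R^d:\ Z_t(x)\ge\big(2\bm c_z\,t^{(\alpha-\beta)/\alpha}\,\gamma\log_+|x|\big)^{1/2}\Big\}.
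\]
For all $t,\gamma>0$, almost surely,
\[
\Dimh\cP_{Z_t}(\gamma)=(d-\gamma)\vee0
\qquad\text{and}\qquad
\limsup_{|x|\to\infty}\frac{Z_t(x)}{\sqrt{\log|x|}}=\sqrt{2d\,\bm c_z\,t^{(\alpha-\beta)/\alpha}}.
\]
\end{theorem}

\begin{theorem}\label{th:pam}
Let
\[
\cP_{u_t}(\gamma):=\Big\{x\in\R^d:\ \log_+u_t(x)\ge\gamma\,t^{(\alpha-\beta)/(2\alpha-\beta)}(\log_+|x|)^{\alpha/(2\alpha-\beta)}\Big\}.
\]
There are constants $0<\bm c\le\bm C<\infty$, depending only on $\alpha,\beta,d$, such that for all $t,\gamma>0$, almost surely,
\[
\big(d-\bm C\gamma^{(2\alpha-\beta)/\alpha}\big)\vee0\le\Dimh\cP_{u_t}(\gamma)\le\big(d-\bm c\gamma^{(2\alpha-\beta)/\alpha}\big)\vee0
\]
and
\[
t^{\frac{\alpha-\beta}{2\alpha-\beta}}\Big(\frac d{\bm C}\Big)^{\frac{\alpha}{2\alpha-\beta}}
\le\limsup_{|x|\to\infty}\frac{\log_+u_t(x)}{(\log|x|)^{\alpha/(2\alpha-\beta)}}
\le t^{\frac{\alpha-\beta}{2\alpha-\beta}}\Big(\frac d{\bm c}\Big)^{\frac{\alpha}{2\alpha-\beta}}.
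\]
\end{theorem}

Most of the work in \cite{Kim} goes into the lower bound of Theorem \ref{th:pam}. There, moment asymptotics are first converted into tail estimates by a large deviation argument. Then, following Conus, Joseph, Khoshnevisan and Shiu \cite{CJKS}, the noise and the heat kernel are truncated and a Picard iteration is stopped, to produce independent variables close to the solution. Finally the coupling criterion of \cite{KKX} shows that every cube of a suitable grid eventually contains a peak.

Two observations replace all of this. First, it suffices that half of the cubes contain a peak, in infinitely many shells. So we only need the maximum over one large cube to be high with probability tending to one, at no particular rate. Second, that maximum is at least the $k$th root of the average of $u_t^k$ over the cube, and the variance of this average can be bounded in a few lines (Lemma \ref{lem:var}). For a cube of side $L$, Chebyshev's inequality works up to $k$ of order $(t^{-1}\log L)^{(\alpha-\beta)/(2\alpha-\beta)}$, which is the power that detects peaks of the required height. Like the original argument, this one does not identify the best values of $\bm c$ and $\bm C$.

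The closest earlier idea is that of Chen, Khoshnevisan, Nualart and Pu \cite[Section 9.2]{CKNP}. They measure the size of the peaks, for space-time white noise, by applying Chebyshev's inequality to averages of Lipschitz functions of the solution; their variance bound is a Poincar\'e inequality from Malliavin calculus. Pu \cite{Pu} uses the Poincar\'e inequality to bound spatial maxima from below, and Hong \cite{Hong} uses association and covariance decay to compute the dimension of the peaks of super-Brownian motion. These arguments take one-point tail estimates as an input. Working with powers makes both the tail estimates and the additional machinery unnecessary.

The remaining ingredients are not new, although we prove them. The covering argument is from \cite{KKX}, and our counting argument is a variant of \cite[Proposition 4.4]{KKX}. The moment bounds follow \cite{Kim,CJKS}. For Theorem \ref{th:linear}, the comparison with equally correlated variables is in \cite{Kim}, after Berman \cite{Berman}. Yi \cite{Yi} introduced the Borell--TIS inequality into that proof and showed that correlations need only tend to zero. Our first observation removes the quantitative estimates and the second grid scale from their lower bounds.

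Section \ref{sec:prelim} reduces both theorems to two estimates on the maximum over a cube. These are verified for \eqref{eq:linear} in Section \ref{sec:linear} and for \eqref{eq:pam} in Section \ref{sec:pam}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Macroscopic Hausdorff dimension}

Let $Q(x,r):=\prod_{i=1}^d[x_i,x_i+r)$ be the cube of side $r$ at $x$. Put $\cV_n:=[-\e^n,\e^n)^d$ and $\cS_n:=\cV_n\setminus\cV_{n-1}$ for $n\ge1$. For $E\subset\R^d$ and $\rho>0$, let $\nu^n_\rho(E)$ be the infimum of $\sum_i(r_i/\e^n)^\rho$ over all finite covers of $E\cap\cS_n$ by cubes contained in $\cS_n$ with sides $r_i\ge1$. The dimension of Barlow and Taylor \cite{BT} is
\[
\Dimh E:=\inf\Big\{\rho>0:\ \sum_{n\ge1}\nu_\rho^n(E)<\infty\Big\}.
\]
Bounded sets have dimension zero. Since $r_i\le2\e^n$, divergence of the series at $\rho$ implies divergence at all smaller exponents, and hence $\Dimh E\ge\rho$.

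\subsection{General bounds}

Let $\Phi$ be a continuous stationary random field on $\R^d$ and let $b>0$. Define
\[
M(L):=\sup_{x\in Q(0,L)}\Phi(x),\qquad
E_\lambda:=\big\{x\in\R^d:\ \Phi(x)\ge(\lambda\log_+|x|)^{1/b}\big\}\quad(\lambda>0).
\]

\begin{proposition}\label{pr:general}
Let $c,C\in(0,\infty)$ and $\lambda>0$.
\begin{enumerate}
\item[(a)] Suppose that
\begin{equation}\label{U}
\P\{M(1)\ge z\}\le\exp\big(-(c+o(1))z^b\big)\qquad\text{as }z\to\infty.
\end{equation}
Then a.s.\ $\Dimh E_\lambda\le(d-c\lambda)\vee0$ and $\limsup_{|x|\to\infty}\Phi(x)/(\log|x|)^{1/b}\le(d/c)^{1/b}$.
\item[(b)] Suppose that
\begin{equation}\label{L}
\lim_{L\to\infty}\P\big\{M(L)\ge(a\log L)^{1/b}\big\}=1\qquad\text{for all }a\in(0,d/C).
\end{equation}
Then a.s.\ $\Dimh E_\lambda\ge(d-C\lambda)\vee0$ and $\limsup_{|x|\to\infty}\Phi(x)/(\log|x|)^{1/b}\ge(d/C)^{1/b}$.
\end{enumerate}
\end{proposition}

\begin{proof}
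(a) Write $\cS_n$ as a union of $O(\e^{nd})$ unit cubes, which may overlap. Let $N_n$ count those on which $\sup\Phi\ge(\lambda(n-1))^{1/b}$. Since $|x|\ge\e^{n-1}$ on $\cS_n$, these cubes cover $E_\lambda\cap\cS_n$, so $\nu_\rho^n(E_\lambda)\le\e^{-n\rho}N_n$. By \eqref{U}, $\E N_n\le\e^{n(d-c\lambda+o(1))}$. Thus $\sum_n\e^{-n\rho}N_n<\infty$ a.s.\ whenever $\rho>d-c\lambda$, which gives the bound on the dimension. For any $\lambda>d/c$ we may take $\rho=0$. Then $N_n=0$ eventually and $E_\lambda$ is bounded, which gives the bound on the limit superior.

(b) We may assume $C\lambda<d$. Fix $\theta\in(C\lambda/d,1)$ and $a\in(\lambda/\theta,d/C)$, and put $L:=\e^{\theta n}$ and $\rho:=d(1-\theta)$. The cube $[\e^{n-1},\e^n)^d\subset\cS_n$ contains $K_n:=\lfloor\e^{(1-\theta)n}/2\rfloor^d$ cubes from a grid of side $L$; call them \emph{cells}. For large $n$ we have $\lambda\log_+|x|<a\log L$ throughout $\cS_n$. So, by \eqref{L} and stationarity, the expected fraction of cells that miss $E_\lambda$ tends to $0$. By Markov's inequality, the event
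\[
G_n:=\{\text{at least half of the cells meet }E_\lambda\}
\]
has probability tending to $1$. Therefore $G_n$ occurs for infinitely many $n$, a.s.

If $1\le r\le2\e^n$, then $r^\theta\le2L$, and a cube of side $r$ meets at most $(r/L+2)^d\le4^dr^\rho$ cells. On $G_n$, every cover in the definition of $\nu^n_\rho(E_\lambda)$ therefore satisfies $4^d\sum_ir_i^\rho\ge K_n/2$. As $K_n\sim2^{-d}\e^{n\rho}$, the terms $\nu_\rho^n(E_\lambda)$ do not tend to $0$, and so $\Dimh E_\lambda\ge d(1-\theta)$ a.s. Let $\theta\downarrow C\lambda/d$. In particular $E_\lambda$ is a.s.\ unbounded for each $\lambda<d/C$, which gives the bound on the limit superior.
\end{proof}

\subsection{The heat kernel and the mild solutions}

Let $X$ be the stable process with $\E\e^{i\xi\cdot X_s}=\e^{-s|\xi|^\alpha}$, and let $p_s$ be the density of $X_s$. Since $X$ is a subordinated Brownian motion, $p_s$ is continuous, positive and radially nonincreasing. As a distribution, $f(z)=\int\e^{i\xi\cdot z}|\xi|^{\beta-d}\,\d\xi$. Hence
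\begin{equation}\label{eq:pf}
0\le(p_s*f)(w)=\int_{\R^d}\e^{i\xi\cdot w-s|\xi|^\alpha}|\xi|^{\beta-d}\,\d\xi\le c_0s^{-\beta/\alpha},
\qquad c_0:=\frac{2\pi^{d/2}}{\Gamma(d/2)}\,\frac{\Gamma(\beta/\alpha)}{\alpha},
\end{equation}
with equality on the right at $w=0$. Throughout, we write
\[
\mu:=\frac{\alpha}{\alpha-\beta}>1,\qquad\text{so that}\qquad 1-\frac\beta\alpha=\frac1\mu .
\]

The mild solutions are given by
\[
Z_t(x)=\int_{(0,t)\times\R^d}p_{t-s}(y-x)\,F(\d s\,\d y),\qquad
u_t(x)=1+\int_{(0,t)\times\R^d}p_{t-s}(y-x)u_s(y)\,F(\d s\,\d y).
\]
We use the standard existence theory \cite{Dalang,FK}: there is a unique predictable solution $u$ with $\sup_{s\le t,\,x}\|u_s(x)\|_k<\infty$ for all $t>0$ and $k\ge2$, and it is stationary in $x$. Here $\|\cdot\|_k$ is the norm of $L^k(\Omega)$. The same is true when $f$ is replaced by $2f$.

\section{Linear stochastic heat equation with fractional Laplacian}\label{sec:linear}

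Fix $t>0$. The field $Z_t$ is centered, stationary and Gaussian, with covariance
\begin{equation}\label{eq:R}
R(w):=\int_0^t(p_{2s}*f)(w)\,\d s=\int_{\R^d}\e^{i\xi\cdot w}\,\frac{1-\e^{-2t|\xi|^\alpha}}{2|\xi|^{d+\alpha-\beta}}\,\d\xi .
\end{equation}
By \eqref{eq:pf}, its variance is $\sigma^2:=R(0)=\bm c_zt^{1/\mu}$. By the Riemann--Lebesgue lemma, $R(w)\to0$ as $|w|\to\infty$. Moreover, since $0<\alpha-\beta<2$,
\[
\E|Z_t(w)-Z_t(0)|^2\le\int_{\R^d}\frac{1-\cos(\xi\cdot w)}{|\xi|^{d+\alpha-\beta}}\,\d\xi=\text{const}\cdot|w|^{\alpha-\beta},
\]
so $Z_t$ has a continuous version by Kolmogorov's theorem.

\begin{remark}
The computation gives
\[
\bm c_z=\frac{2\pi^{d/2}}{\Gamma(d/2)}\cdot\frac{\Gamma(\beta/\alpha)}{(\alpha-\beta)2^{\beta/\alpha}}.
\]
In the October 2015 preprint of \cite{Kim}, $\bm c_z$ also stands for the variance of $Z_1(0)$ (Lemma 3.1 there), but the closed form printed there has $c_{\beta,d}$ in place of the first factor. The value above is the correct one.
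\end{remark}

We apply Proposition \ref{pr:general} with $\Phi=Z_t$, $b=2$, $c=C=1/(2\sigma^2)$ and $\lambda=2\sigma^2\gamma$. Then $E_\lambda=\cP_{Z_t}(\gamma)$, and Theorem \ref{th:linear} follows from \eqref{U} and \eqref{L}.

\begin{proof}[Proof of the upper bound in Theorem \ref{th:linear}]
The Borell--TIS inequality \cite[Theorem 2.1.1]{AT} states that the supremum $M$ of an a.s.\ bounded centered Gaussian process with variances at most $\sigma^2$ has finite mean, and that $\P\{M>\E M+z\}\le\e^{-z^2/(2\sigma^2)}$ for $z>0$. With $M=M(1)$, this gives \eqref{U}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:linear}]
Given $a<2d\sigma^2$, choose $\epsilon\in(0,1)$ with $a<2d\sigma^2(1-\epsilon)$. Then fix $\ell$ such that $R(w)\le\epsilon\sigma^2$ for $|w|\ge\ell$. The cube $Q(0,L)$ contains $m\ge(L/\ell)^d$ points of $\ell\Z^d$.

Slepian's inequality \cite[Section 2.2]{AT} states that, among centered Gaussian vectors with given variances, increasing the covariances makes the maximum stochastically smaller. So, with $g_0,g_1,\ldots$ independent standard normal variables,
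\[
\P\big\{M(L)\le\sqrt{a\log L}\big\}\le\P\Big\{\sigma\sqrt\epsilon\,g_0+\sigma\sqrt{1-\epsilon}\max_{1\le i\le m}g_i\le\sqrt{a\log L}\Big\}.
\]
The right side tends to $0$, because $\max_{i\le m}g_i/\sqrt{2\log m}\to1$ in probability and $\log m\sim d\log L$. This proves \eqref{L}.
\end{proof}

\section{Parabolic Anderson model for fractional Laplacian}\label{sec:pam}

Fix $t>0$. We now apply Proposition \ref{pr:general} with
\[
\Phi=\log_+u_t,\qquad b=\frac{2\alpha-\beta}{\alpha}=1+\frac1\mu,\qquad\lambda=\gamma^bt^{1/\mu},
\]
so that $E_\lambda=\cP_{u_t}(\gamma)$. Theorem \ref{th:pam} follows once we prove \eqref{U} with $c=\bm c\,t^{-1/\mu}$ and \eqref{L} with $C=\bm C\,t^{-1/\mu}$. Below, $A$, $B$ and $D$ are positive constants that depend only on $\alpha,\beta,d$. The constants $C_t$, and the meaning of ``large $k$'', may also depend on $t$.

\subsection{Moments and the upper bound in Theorem \ref{th:pam}}

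The Burkholder--Davis--Gundy inequality \cite[Theorem B.1]{cbms} states that a continuous martingale $N$ with $N_0=0$ satisfies $\|N_t\|_k^2\le4k\|\langle N\rangle_t\|_{k/2}$ for all real $k\ge2$. Combined with the Minkowski and Cauchy--Schwarz inequalities, it gives, for a deterministic kernel $q$,
\begin{equation}\label{eq:BDG}
\Big\|\int_{(0,t)\times\R^d}q_{t-s}(z)u_s(z)\,F(\d s\,\d z)\Big\|_k^2
\le4k\int_0^t\|u_s(0)\|_k^2\;\|q_{t-s}\|_{L^1}\,\big\||q_{t-s}|*f\big\|_{L^\infty}\,\d s .
\end{equation}

\begin{lemma}\label{lem:upper}
There is a constant $A$ such that
\begin{equation}\label{eq:mom}
\|u_s(x)\|_k\le2\exp(Ask^\mu)\qquad\text{for all }s\ge0,\ x\in\R^d,\ k\ge2.
\end{equation}
If $f$ is replaced by $2f$, this holds with $2^\mu A$ in place of $A$. Moreover, $u_t$ has a continuous version, and for all large real $k$,
\begin{equation}\label{eq:sup}
\Big\|\sup_{x\in Q(0,1)}|u_t(x)|\Big\|_k\le\exp(2Atk^\mu).
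\end{equation}
\end{lemma}

\begin{proof}
For $T,\kappa>0$ put $\mathcal N:=\sup_{s\le T}\e^{-\kappa s}\|u_s(0)\|_k^2<\infty$. By \eqref{eq:BDG} and \eqref{eq:pf},
\[
\mathcal N\le2+8kc_0\,\mathcal N\int_0^\infty\e^{-\kappa s}s^{-\beta/\alpha}\,\d s=2+8kc_0\Gamma(1/\mu)\kappa^{-1/\mu}\mathcal N.
\]
Taking $\kappa=(16kc_0\Gamma(1/\mu))^\mu$ gives $\mathcal N\le4$. This is \eqref{eq:mom} with $A=\frac12(16c_0\Gamma(1/\mu))^\mu$. Doubling $f$ doubles $c_0$.

Next let $q_s:=p_s(\cdot-x)-p_s(\cdot-y)$ and $\eta:=(\alpha-\beta)/4\in(0,1/2)$. By \eqref{eq:pf}, $|q_s|*f\le2c_0s^{-\beta/\alpha}$. Since $p_s$ is radially nonincreasing, $q_s$ has constant sign on each side of the hyperplane that bisects $x$ and $y$. Writing $X_{s,1}$ for the first coordinate of $X_s$, we get
\[
\|q_s\|_{L^1}=2\,\P\big\{|X_{s,1}|\le|x-y|/2\big\}\le\text{const}\cdot\big(|x-y|s^{-1/\alpha}\big)^{2\eta},
\]
because $X_{s,1}$ has the law of $s^{1/\alpha}X_{1,1}$, and $X_{1,1}$ has a bounded density. As $\beta+2\eta<\alpha$, \eqref{eq:BDG} and \eqref{eq:mom} yield
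\[
\|u_t(x)-u_t(y)\|_k\le C_t\sqrt k\,\exp(Atk^\mu)\,|x-y|^\eta .
\]
Kolmogorov's theorem gives continuity. Let $x^{(j)}:=2^{-j}\lfloor2^jx\rfloor$ coordinatewise. For $x\in Q(0,1)$,
\[
u_t(x)=u_t(0)+\sum_{j\ge1}\big(u_t(x^{(j)})-u_t(x^{(j-1)})\big).
\]
The $j$th term is one of $2^{jd}$ increments, each over a distance at most $\sqrt d\,2^{-j}$. So the left side of \eqref{eq:sup} is at most
\[
\exp(Atk^\mu)\Big(2+C_t\sqrt k\,d^{\eta/2}\sum_{j\ge1}2^{jd/k-j\eta}\Big).
\]
The series is bounded uniformly in $k\ge2d/\eta$, and \eqref{eq:sup} follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:pam}]
For large $z$, use \eqref{eq:sup} and Markov's inequality with $k=(z/(4At))^{1/\mu}$:
\[
\P\{M(1)\ge z\}\le\exp\big(k(2Atk^\mu-z)\big)=\exp\big(-\tfrac12(4At)^{-1/\mu}z^b\big).
\]
This is \eqref{U}, with $\bm c=\frac12(4A)^{-1/\mu}$.
\end{proof}

\subsection{The lower bound in Theorem \ref{th:pam}}

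Let $X^1,X^2,\ldots$ be independent copies of $X$. We use the Feynman--Kac formula for moments \cite{HN,Conus}:
\begin{equation}\label{eq:FK}
\E\prod_{i=1}^mu_t(x_i)=\E\exp\Big(\sum_{1\le i<j\le m}\int_0^tf(x_i-x_j+X^i_s-X^j_s)\,\d s\Big).
\end{equation}
For completeness we recall its derivation from It\^o's formula, the approach of \cite{Conus}. Call the left side $\phi_t(x_1,\ldots,x_m)$, let $P_s$ be the semigroup of $(X^1,\ldots,X^m)$, and put $V(y_1,\ldots,y_m):=\sum_{i<j}f(y_i-y_j)$. For $0\le s\le t$,
\[
N^i_s:=1+\int_{(0,s)\times\R^d}p_{t-r}(y-x_i)u_r(y)\,F(\d r\,\d y)
\]
is a continuous martingale with moments of all orders. It equals $(p_{t-s}*u_s)(x_i)$ for $s<t$, by the stochastic Fubini theorem, and $u_t(x_i)$ for $s=t$. Applying It\^o's formula to $\prod_iN^i$ and taking expectations gives $\phi_t=1+\int_0^tP_{t-s}(V\phi_s)\,\d s$. Iterate this identity. By \eqref{eq:pf}, $P_sV\le m^2c_0s^{-\beta/\alpha}$, so the $n$th remainder is $O(\text{const}^n/\Gamma(1+n/\mu))$ and tends to $0$. By the Markov property, the resulting series is the expansion of the exponential in \eqref{eq:FK}.

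\begin{lemma}\label{lem:lower}
There is a constant $B>0$ such that $\E[u_t(0)^k]\ge\exp(Btk^{1+\mu})$ for all large integers $k$.
\end{lemma}

\begin{proof}
Since $p_1$ is positive and continuous, we can fix $r>1$ so large that
\[
\delta:=\inf_{|x|\le1}\P\{|x+X_1|\le1\}-\P\Big\{\sup_{s\le1}|X_s|>r-1\Big\}>0.
\]
From any point of the unit ball, with probability at least $\delta$, the process stays in the ball of radius $r$ for one unit of time and ends in the unit ball. By the Markov property and scaling,
\[
\P\Big\{\sup_{s\le t}|X_s|\le r(t/n)^{1/\alpha}\Big\}\ge\delta^n\qquad\text{for all integers }n\ge1.
\]
Confining all $k$ processes in \eqref{eq:FK} in this way gives
\[
\log\E[u_t(0)^k]\ge\binom k2\,t\,c_{\beta,d}(2r)^{-\beta}(n/t)^{\beta/\alpha}-nk\log(1/\delta).
\]
Take $n=\lceil\epsilon tk^\mu\rceil$. Since $\mu\beta/\alpha=\mu-1$, the right side is
\[
tk^{1+\mu}\Big(\tfrac12c_{\beta,d}(2r)^{-\beta}\epsilon^{\beta/\alpha}-\epsilon\log(1/\delta)+o(1)\Big)\qquad\text{as }k\to\infty.
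\]
As $\beta<\alpha$, the constant in parentheses is positive for a small $\epsilon=\epsilon(\alpha,\beta,d)$.
\end{proof}

The next lemma takes the place of the whole localization argument. Define
\[
Y_{k,L}:=\frac1{L^d}\int_{Q(0,L)}u_t(x)^k\,\d x .
\]

\begin{lemma}\label{lem:var}
There is a constant $D$ such that $\Var Y_{k,L}\le L^{-\beta/2}\exp(Dtk^{1+\mu})$ for all large integers $k$ and all $L>0$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:FK} to $2k$ points, of which $k$ equal $x$ and $k$ equal $y$. Let $H$ be the exponent, and let $I\ge0$ be the part of $H$ coming from the $k^2$ pairs that have one index in each group. Then $H-I$ is the sum of two independent variables, namely the exponents for $\E[u_t(x)^k]$ and $\E[u_t(y)^k]$. Since $(1-\e^{-I})^2\le I$, the Cauchy--Schwarz inequality gives
\[
\Cov\big(u_t(x)^k,u_t(y)^k\big)=\E\big[\e^H(1-\e^{-I})\big]\le\big(\E\,\e^{2H}\big)^{1/2}(\E I)^{1/2}.
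\]
By \eqref{eq:FK}, $\E\,\e^{2H}$ is a mixed moment of order $2k$ for the equation with $2f$ in place of $f$. H\"older's inequality and \eqref{eq:mom} therefore give
\[
\big(\E\,\e^{2H}\big)^{1/2}\le2^k\exp(4^\mu Atk^{1+\mu}).
\]
Also $\E I=k^2R(x-y)$, with $R$ as in \eqref{eq:R}. For every $w\in\R^d$,
\[
\frac1{L^d}\int_{Q(0,L)}f(x-w)\,\d x\le\frac1{L^d}\int_{|z|\le L}f(z)\,\d z+c_{\beta,d}L^{-\beta}=\text{const}\cdot L^{-\beta}.
\]
Since $R=\int_0^tp_{2s}*f\,\d s$, the average of $R(x-y)$ over $x,y\in Q(0,L)$ is at most $\text{const}\cdot tL^{-\beta}$. Averaging the covariance bound and using the concavity of the square root, we obtain
\[
\Var Y_{k,L}\le C_t\,k\,2^k\exp(4^\mu Atk^{1+\mu})\,L^{-\beta/2}.
\]
The lemma follows with $D=4^\mu A+1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:pam}]
For large $L$, let $k$ be the largest odd integer with
\[
Dtk^{1+\mu}\le\frac\beta4\log L,
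\]
and write $Y=Y_{k,L}$. Lemmas \ref{lem:lower} and \ref{lem:var} give $\E Y\ge\exp(Btk^{1+\mu})\ge1$ and $\Var Y\le L^{-\beta/4}$. By Chebyshev's inequality, $Y\ge\frac12\E Y$ with probability at least $1-4L^{-\beta/4}$. Since $k$ is odd, $\sup_{Q(0,L)}u_t\ge Y^{1/k}$. So, on that event,
\[
M(L)\ge Btk^\mu-\log2.
\]
Finally, $\mu b=1+\mu$, and hence
\[
(Btk^\mu)^b=B^b\,t^{1/\mu}\cdot tk^{1+\mu}\sim\frac{\beta B^b}{4D}\,t^{1/\mu}\log L\qquad\text{as }L\to\infty.
\]
This proves \eqref{L} with $C=\bm C\,t^{-1/\mu}$, where $\bm C:=\max\{4dD/(\beta B^b),\,\bm c\}$, and completes the proof of Theorem \ref{th:pam}.
\end{proof}

\end{document}
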